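\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\Ga}{\bb G_a}
\newcommand{\Gm}{\bb G_m}
\newcommand{\Ql}{\overline{\bb Q}_\ell}
\newcommand{\E}{\mathbf E}
\newcommand{\pH}{{}^p\!H}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sidon varieties and projective planes}
\author{Claude}
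\date{Autonomous unpublished manuscript}
\begin{abstract}
Eberhard and Manners conjecture that every dense Sidon set in a finite abelian group
comes from a projective plane. We prove this for algebraic Sidon sets in cyclic groups,
in every dimension. If the rational points of a variety of bounded complexity form a dense
Sidon set in a commutative algebraic group over a finite field of large characteristic,
and the group of rational points is cyclic, then the set lies in one of those of Singer, Bose or Ruzsa.
More generally, we classify such sets whenever the unipotent part of the group has
at most half its dimension.
\end{abstract}
\maketitle

\section{Introduction}

A subset $S$ of a finite abelian group $\Gamma$ is a {\em Sidon set} if each nonzero element
of $\Gamma$ is a difference of two elements of $S$ in at most one way. It is {\em dense} if
$|S|=(1-o(1))|\Gamma|^{1/2}$, the largest size that counting allows.
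The known dense Sidon sets in cyclic groups come from three constructions,
each starting from a finite field $K$.

\begin{enumerate}
\item {\em Singer's sets} \cite{Singer} lie in $L^*/K^*$, for $L$ the cubic extension of $K$.
They are the images of two-dimensional subspaces of $L$, and they are perfect difference sets.

\smallskip
\item {\em Bose's sets} \cite{Bose} lie in $L^*$, for $L$ the quadratic extension of $K$.
They are the affine lines of $L$ that miss the origin.

\smallskip
\item {\em The sets of Spence and Ruzsa} \cite{Ruzsa} are the diagonals
$\{(x,x):x\neq0\}$ in $K\times K^*$. This group is cyclic when $K$ is a prime field.
\end{enumerate}

Each of these is a line in a projective plane on which $\Gamma$ acts with one large orbit.
Gowers has asked what dense Sidon sets look like in general \cite{Gowers}, and
Eberhard and Manners conjecture that they all come from planes \cite{EM}. That is,
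$\Gamma$ should act faithfully on a projective plane with $(1+o(1))|\Gamma|$ points, in such a way that
$S$ carries some point into some line. An older conjecture holds that every cyclic
perfect difference set is Singer's. Its analogue for difference sets with the exact parameters
of the third construction was recently proved by Low and Schmidt \cite{LS}.

Each set in the list is also the set of rational points of a subvariety $X$ of a commutative
algebraic group $G$, with $\dim G=2\dim X$. This is the viewpoint of Forey, Fres\'an and
Kowalski \cite{FFK2}. They determine which curves are Sidon sets in their generalised Jacobians,
and ask whether algebraic geometry provides other examples. Varieties of higher dimension
are the natural place to look for a counterexample to either conjecture. Such a variety can have
a great many solutions of $x+y=z+w$ over the algebraic closure and yet none over the ground field
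but the trivial ones. We know of no earlier classification in that setting.

Our main result, Theorem~\ref{r:main}, shows that no new dense Sidon set arises in this way, in any
dimension, provided that the characteristic is large compared with the complexity of $G$ and $X$
and that the unipotent part of $G$ has dimension at most $\dim X$. The only possibilities are
the three above and Hughes's set $x+y=1$ in $K^*\times K^*$.
The proof has three steps. In Section~\ref{sec:conv} we convolve the intersection complex of $X$
with its reflection, and deduce that its generic twist has Euler characteristic one.
In Section~\ref{sec:gauss} we study varieties whose Gauss map has degree one.
In Section~\ref{sec:main} we combine the two to write $X$ as a sum of Galois conjugate lines.

Section~\ref{sec:cyclic} specialises to cyclic groups, where the hypothesis on the unipotent part
holds automatically. There we obtain both conjectures for all algebraic Sidon sets of bounded
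complexity in large characteristic.

We do not prove either conjecture for arbitrary sets. Nor can the hypothesis on the unipotent part
simply be dropped, as an example in Section~\ref{sec:unip} shows.

\section{Arithmetic setup}

\subsection{Classical Sidon sets}

Let $K$ be a finite field and $R=K[\theta]$ a $K$-algebra of dimension three. Put $P=K+K\theta$ and
$$\Gamma_R=R^*/K^*,\qquad D_R=(P\cap R^*)/K^*.$$
Then $|D_R|\geq|K|-2$. When the minimal polynomial of $\theta$ is separable, $D_R$ is the set of
Singer, Bose or Hughes according as this polynomial has no, one or three roots in $K$.
A double root gives the set of Spence and Ruzsa, and a triple root gives, in odd characteristic,
the parabola in $K^2$. See \cite{EM,FFK2} for equivalent uniform descriptions.

\begin{definition}
A subset of a finite abelian group $\Gamma$ is {\em classical over $K$} if it is a translate of the image of
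some $D_R$ under an isomorphism $\Gamma_R\to\Gamma$.
\end{definition}

The group $\Gamma_R$ acts faithfully on the plane $\bb P(R)$, and $D_R$ carries the point $[1]$ into
the line $\bb P(P)$. So subsets of classical sets satisfy the conjecture of Eberhard and Manners.

\begin{lemma}\label{r:stability}
The set $D_R$ is Sidon. If $S\subseteq\Gamma_R$ is Sidon and $|S\cap D_R|>\frac34(|K|+1)$,
then $S\subseteq D_R$.
\end{lemma}

\begin{proof}
If $g\in R$ and $gP\subseteq P$, then $g\in K$, because $\theta^2\notin P$. Hence $P\cap gP$ is
one-dimensional for each unit $g\notin K$, which gives the Sidon property.

Suppose $z\in S\setminus D_R$. The symmetric form $P\times P\to R/zP$ given by multiplication is
nondegenerate: if $x\neq0$ and $xP\subseteq zP$, then $x/z\in K^*$ and $z\in P$.
Orthogonality for this form is thus an involution $x\mapsto x'$ of $\bb P(P)$.
Let $m$ be the number of points of $\bb P(P)$ outside $S$, so that $4m<|K|+1$.
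More than $2m$ points $x$ have $x,x'\in S$. For each of these, $w=xx'/z$ lies in $D_R$, and
each $w$ arises at most twice since $D_R$ is Sidon. So some such $w$ lies in $S$.
The relation $xx'=zw$ contradicts the Sidon property of $S$.
\end{proof}

\subsection{Sidon varieties}

From now on $k$ is a field of characteristic $p$ with $q$ elements, $k_n$ is its extension of
degree $n$, and $Q=q^n$. Algebraic groups are smooth, connected and commutative.
Subgroups are connected, reduced and defined over $\bar k$, unless we say otherwise.
We write $U$ for the largest unipotent subgroup of $G$, so that $G/U$ is semiabelian.
The {\em stabiliser} of $X\subseteq G$ is $\{g\in G(\bar k):X+g=X\}$.

\begin{definition}
Let $G$ have dimension $2d>0$ over $k$. A closed geometrically irreducible subvariety
$X\subseteq G$ of dimension $d$ is a {\em Sidon variety} if it has a dense open subset $X^\circ$, defined over $k$,
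such that $X^\circ(k_n)$ is a Sidon set for infinitely many $n$. We call these $n$ {\em good}.
\end{definition}

By the Lang--Weil estimate $|X^\circ(k_n)|\sim Q^d$ and $|G(k_n)|\sim Q^{2d}$.
So these Sidon sets are dense, and $X-X$ is Zariski dense in $G$.

We express bounded complexity by means of families. A {\em family} consists of a scheme $B$ of
finite type over $\bb Z$, a smooth quasiprojective commutative group scheme $\mc G\to B$ with
connected fibres of dimension $2d$, and a closed subscheme $\mc X\subseteq\mc G$ with geometrically
irreducible fibres of dimension $d$. Its {\em members} are the reduced fibres $(G,X)$ at points of $B(k)$,
for all finite fields $k$. If one bounds the number of variables and the degrees of the equations
defining $G$, its group law and $X$, the resulting pairs are members of finitely many families.

Our statements about families concern only the members of large characteristic.
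By noetherian induction, in proving them we may take $B$ to be integral with generic point of
characteristic zero, and we may {\em shrink} $B$, that is, replace it by a dense open subset.

The next argument is the usual one in the theory of exceptional covers; compare \cite{Fried}.

\begin{proposition}\label{r:LW}
For each family there are $p_0$ and $\varepsilon>0$ with the following property. If a member $(G,X)$
has characteristic $p>p_0$, and $X(k)$ contains a Sidon set $S$ with $|S|\geq(1-\varepsilon)q^d$,
then $X$ is a Sidon variety.
\end{proposition}

\begin{proof}
The solutions of $x_1+x_2=x_3+x_4$ with $x_1\notin\{x_3,x_4\}$ form a locally closed subscheme of
the fourth fibre power of $\mc X$. After shrinking, partition it into finitely many strata smooth
over $B$. For each member, the geometric components of the strata are disjoint, and are of bounded
number and complexity.

Suppose that such a component $Z$, of dimension $m$, is defined over $k$ and dominates $X$ under all
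four projections. For large $q$ the Lang--Weil estimate gives $|Z(k)|\geq q^m/2$ and
$|X(k)\setminus S|\leq2\varepsilon q^d$. Away from a proper closed subset of $Z$ of bounded complexity,
the fibres of each projection have dimension $m-d$. So the number of points of $Z(k)$ with a coordinate
outside $S$ is at most $C(\varepsilon+q^{-1})q^m$, with $C$ depending only on the family.
For small $\varepsilon$ and large $q$ there is then a point of $Z(k)$ in $S^4$, which is impossible.

Thus each component defined over $k$ has a projection that is not dominant. Remove the closures of the
images of these projections from $X$, and call the rest $X^\circ$.
If $n$ is prime to the sizes of all Frobenius orbits of components,
the components not defined over $k$ have no $k_n$-points. For these $n$ the set $X^\circ(k_n)$ is Sidon.
\end{proof}

For a subgroup $H$, let $X_H$ be the closure of the image of $X$ in $G/H$, and put
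$$e(H)=2\dim X_H-\dim G/H.$$
If $X$ is a Sidon variety then $e(H)\geq0$, since $X_H-X_H$ is dense. We call $H$ {\em tight} if $e(H)=0$.
Tight subgroups have even dimension.

\begin{lemma}\label{r:subgroups}
Let $X\subseteq G$ be a Sidon variety.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $H$ and $H'$ are tight, so are $H+H'$ and $(H\cap H')^\circ$.
\item If $H$ is defined over $k$, then $\dim X_H=\min(d,\dim G/H)$. In particular the only tight
subgroups defined over $k$ are $0$ and $G$.
\item The stabiliser $F$ of $X$ is finite, $X/F$ is a Sidon variety in $G/F$, and the quotient map
gives bijections $G(k)\to(G/F)(k)$ and $X(k)\to(X/F)(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function fields of $X_H$ and $X_{H'}$ both contain that of $X_{H+H'}$, and the function field of
$X_{(H\cap H')^\circ}$ is algebraic over their compositum. Comparing transcendence degrees gives
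$e(H+H')+e((H\cap H')^\circ)\leq e(H)+e(H')$.

(b) Let $m=\dim X_H$ and let $n$ be good. The set $X^\circ(k_n)$ meets $O(Q^m)$ cosets of $H$.
By Cauchy--Schwarz, the number of pairs of its elements with difference in $H(k_n)$ is at least a
constant times $Q^{2d-m}$. By the Sidon property this number is at most $|X^\circ(k_n)|+|H(k_n)|$.
Hence $2d-m\leq\max(d,\dim H)$, as required.

(c) We have $e(F^\circ)=-\dim F$, so $F$ is finite, and we may take $X^\circ$ to be $F$-stable.
A nonzero $g\in F(k_n)$ equals $(x+g)-x$ for every $x\in X^\circ(k_n)$. So $F(k_n)=0$ for large good $n$,
and therefore $F(k)=0$. Isogenous groups have equally many points over a finite field, so the
quotient map is bijective over $k$ and over these $k_n$. Finally, $X$ and $X^\circ$ are the
full preimages of their images.
\end{proof}

\section{Convolution of sheaves}\label{sec:conv}

In this section $p$ is arbitrary, and we assume that $U$ is a vector group. After a finite extension of $k$
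there is then an isogeny
\begin{equation}\label{eq:isogeny}
\iota:G\to\Ga^u\times T\times A,
\end{equation}
with $T$ a split torus and $A$ an abelian variety. Indeed $G\to G/pG\times G/U$ is an isogeny,
$G/pG$ is a vector group, and semiabelian varieties over finite fields split up to isogeny.

Fix a prime $\ell\neq p$ and an isomorphism $\Ql\cong\bb C$. We use the standard properties of
perverse sheaves and weights from \cite{BBD}. A complex $N$ on $G$ has a trace function
$t_N$ on $G(k_n)$. A character $\chi$ of $G(k_n)$ has a character sheaf $\mc L_\chi$, and we put
$$\widehat N(\chi)=\sum_{x\in G(k_n)}t_N(x)\chi(x).$$
A statement holds for {\em almost all} $\chi$ if the proportion of exceptions tends to zero as
$n\to\infty$. The following is proved in Chapters 2 and 3 of \cite{FFK}, building on work of Gabber and Loeser,
Katz, and Kr\"amer and Weissauer.

\begin{theorem}[Forey--Fres\'an--Kowalski]\label{r:FFK}
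Consider the perverse sheaves on $G_{\bar k}$ that are defined over finite fields.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item For each such $N$ and almost all $\chi$, the cohomology of $N\otimes\mc L_\chi$ is the same
with and without compact support, lies in degree zero, and has a dimension $r(N)$ independent of $\chi$.
Call $N$ \emph{negligible} if $r(N)=0$.
\item Modulo negligible objects, the convolutions $N*_!N'$ and $N*_*N'$ agree and are perverse.
They make the quotient category neutral Tannakian over $\Ql$, with unit the skyscraper $\delta_0$,
dual $N^\vee=[-1]^*DN$, and dimension $r$.
\end{enumerate}
\end{theorem}

The number $r(N)$ is unchanged by twisting with a character sheaf. It is also unchanged by pushing forward along an isogeny,
since pullback of characters along an isogeny has kernel and cokernel of bounded size.

By a {\em pure sheaf} we mean a perverse sheaf over $k$, pure of weight zero. It is geometrically semisimple.
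For pure sheaves $N,N'$, the image of $\pH^0(N*_!N')\to\pH^0(N*_*N')$ is pure. Let $N\circledast N'$ be
the sum of its non-negligible geometric isotypic components. This is a pure sheaf representing the
tensor product. By the trace formula, for almost all $\chi$,
\begin{equation}\label{eq:product}
\widehat{N\circledast N'}(\chi)=\widehat N(\chi)\widehat{N'}(\chi),\qquad|\widehat N(\chi)|\leq r(N),
\end{equation}
with equality in the second relation when $r(N)=1$. We write $\E$ for the average over all $\chi$, and
$\E'$ for the average over a set of almost all $\chi$ on which the instances of \eqref{eq:product} in use hold.

For a pure sheaf $N$, the sheaf $\mc H^i(N)$ has weights at most $i$ and support of dimension at most $-i$.
Therefore $\E|\widehat N|^2=\sum|t_N|^2=O(1)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:small sets}
\mbox{a set of characters of density $o(1)$ contributes $o(1)$ to $\E|\widehat N|$.}
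\end{equation}
If $N$ is geometrically simple, the strict support condition similarly gives
\begin{equation}\label{eq:strict}
\sum_{x\in Z(k_n)}|t_N(x)|^2\to0\qquad\mbox{for every closed $Z$ not containing the support of $N$.}
\end{equation}

The next orthogonality relation is of the kind that underlies the equidistribution theorems of \cite{Katz12,FFK}.

\begin{lemma}\label{r:mean}
Let $N,N'$ be pure sheaves. If they share no non-negligible geometric constituent, then
$\E'\widehat N\,\widehat{N'^\vee}\to0$. If $N'$ is geometrically simple and non-negligible, and occurs
geometrically exactly once in $N$, then $|\E'\widehat N\,\widehat{N'^\vee}|\to1$.
\end{lemma}

\begin{proof}
Put $L=N\circledast N'^\vee$. By \eqref{eq:product} and \eqref{eq:small sets} the average is
$\E\widehat L+o(1)=t_L(0)+o(1)$. The stalks of $L$ in negative degree have negative weights, so they
contribute $o(1)$. The stalk $\mc H^0(L)_0$ is the multiplicity space of $\delta_0$ in $L$.
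It is pure of weight zero, and its dimension is that of $\Hom(N',N)$ in the Tannakian category,
which is $0$ or $1$ in our two cases.
\end{proof}

We need to know which sheaves have finite Tannakian group. On $\Gm$ they are punctual by a theorem of
Katz \cite[Chapter~8]{Katz12}; for abelian varieties see \cite{Weissauer,FFK}.
We give a proof of the form we require.

\begin{lemma}\label{r:finite}
Let $N$ be a geometrically simple, non-negligible pure sheaf whose Tannakian group is finite.
Then its support $Z$ lies in a coset of $U$.
\end{lemma}

\begin{proof}
After extending $k$, the finitely many simple objects of the category generated by $N$ are represented by
pure sheaves $N_0=\delta_0,N_1,\dots,N_s$. Let $b$ be a power of $\ell$ that kills the $\ell$-part of $G(k)$.
Decomposing $N\circledast N_i$ gives, for almost all $\chi$,
$$\widehat N(\chi)\widehat{N_i}(\chi)=\sum_jc_{ij}(n)\widehat{N_j}(\chi).$$
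Here each $c_{ij}(n)$ is the sum of the $n$th powers of finitely many fixed elements of $\Ql$.
Choose a finite extension $E$ of $\bb Q_\ell$ containing these elements, all values of $t_N$, and the $b$th roots of unity.
Since $\widehat{N_0}=1$, the number $\widehat N(\chi)$ is an eigenvalue of the matrix $(c_{ij}(n))$.
So it has degree at most $s+1$ over $E$.

Let $n$ run through large primes. Then $G(k_n)$ has the same $\ell$-part as $G(k)$. Its characters are the
products $\chi_0\chi^b$, where $\chi_0$ comes through the norm from a character of $G(k)$ of $\ell$-power order,
and $\chi^b$ has order prime to $\ell$. The number $\widehat N(\chi_0\chi^b)$ lies in the maximal unramified
extension of $E$. Take a positive power of the Frobenius automorphism of that extension which fixes the $p$th roots of
unity and all elements of degree at most $s+1$. It raises roots of unity of order prime to $\ell$ to a power
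$a>1$, where $a$ is a power of $\ell$ and $a\equiv1\pmod p$. Thus
\begin{equation}\label{eq:multiplier}
\widehat N(\chi_0\chi^{ab})=\widehat N(\chi_0\chi^b)\qquad\mbox{for almost all $\chi$.}
\end{equation}

By Lemma~\ref{r:mean} there is a $\chi_0$ for which
$\E'\widehat N(\chi_0\chi^b)\widehat{N^\vee}(\chi_0\chi^b)$ does not tend to zero.
Replace $N$ by $N\otimes\mc L_{\chi_0}$. As $\widehat{[m]_*N}(\chi)=\widehat N(\chi^m)$, equation
\eqref{eq:multiplier} and Lemma~\ref{r:mean} show that $[ab]_*N$ and $[b]_*N$ share a geometric constituent $L$.

Let $m$ be $b$ or $ab$. Then $N$ is a summand of $[m]^*L$, so $[m]_*N$ is a summand of $[m]_*[m]^*L$, which is
a sum of twists of $L$ by character sheaves. All constituents of $[m]_*N$ therefore have the same support $[m]Z$,
the same generic rank on it, and the same value of $r$. Hence
$$\frac{r(L)}{\operatorname{rank}L}=\frac{r(N)}{\operatorname{rank}N\cdot\deg([m]|_Z)}.$$
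Comparing the two values of $m$, we find that $[a]$ maps $[b]Z$ onto itself with degree one.

The same holds for the closure $Z'$ of $\iota([b]Z)$ in $\bb P^u\times(\bb P^1)^{\dim T}\times A$, to which $[a]$ extends.
Let $\Theta=\Theta_0+\Theta_1+\Theta_2$ be a sum of ample classes from the three factors, with $\Theta_2$ symmetric.
Then $[a]^*\Theta=\Theta+(a-1)\Theta_1+(a^2-1)\Theta_2$, and $Z'$ has the same degree for this class as for $\Theta$.
If $\dim Z'>0$, this forces $(\Theta_1+\Theta_2)\cdot\Theta^{\dim Z'-1}\cdot Z'=0$. So $Z'$ projects to a point of the
last two factors.
\end{proof}

Katz and Forey, Fres\'an and Kowalski use the Sidon property of a curve to compute the fourth moment of its Tannakian group;
see \cite{FFK2}. In the next proof only the rational points are known to be Sidon. We therefore look for a
representation that Frobenius cannot move.

\begin{theorem}\label{r:rank one}
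Let $X\subseteq G$ be a Sidon variety with trivial stabiliser, and suppose $\dim U\leq d$. Then $r(\IC_X)=1$.
\end{theorem}

\begin{proof}
Let $M=\IC_X(d/2)$, so that $M^\vee=[-1]^*M$. We may take $X^\circ$ smooth. Let $n$ run through the good integers, put $S=X^\circ(k_n)$,
and let $\Omega$ be the complement in $G(k_n)$ of the set of nonzero differences of $S$.
Then $|\Omega|=o(Q^{2d})$. For $\chi\neq1$ the Sidon property gives
$$|\widehat{1_S}(\chi)|^2=|S|-\widehat{1_\Omega}(\chi),$$
while $\E|\widehat{1_\Omega}|^2=|\Omega|$. So $Q^{-d}|\widehat{1_S}|^2\to1$ in measure.
By \eqref{eq:strict}, $t_M-(-1)^dQ^{-d/2}1_S$ tends to zero in $\ell^2$ norm. Parseval's identity now gives
\begin{equation}\label{eq:flat}
\widehat{M\circledast M^\vee}\to1\quad\mbox{in measure.}
\end{equation}
In particular $M$ is not negligible. Let $\Pi$ be its Tannakian group and $V$ the corresponding representation.
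It is faithful and irreducible of dimension $r(M)$, so $\Pi$ is reductive.

We claim that $V$ is irreducible under the identity component $\Pi^\circ$. Otherwise $\End_{\Pi^\circ}(V)$ contains a nontrivial
irreducible representation of $\Pi/\Pi^\circ$. This is a geometric constituent $N\not\cong\delta_0$ of $M\circledast M^\vee$
with finite Tannakian group, and by adjunction $M$ is a constituent of $\pH^0(N*_!M)$.
By Lemma~\ref{r:finite} the support $Z$ of $N$ lies in a coset of $U$.
By Lemma~\ref{r:subgroups}(b) the map $X\to X_U$ is generically finite.
So the addition map $Z\times X\to G$ is finite above a dense open part of its image in $G/U$.
Finite pushforward commutes with intermediate extension. It follows that each constituent of $\pH^0(N*_!M)$ whose support has a
$d$-dimensional image in $G/U$ has support of dimension $d+\dim Z$.
Applying this to $M$ shows that $Z$ is a point $g$. Then $N=\delta_g$ and $X+g=X$, so $g=0$. This contradiction proves the claim.

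Suppose now that $\dim V>1$. Each Borel subgroup of $\Pi^\circ$ fixes one line in $V$ and one line in $V^*$.
Let $W\subseteq V\otimes V^*$ be the span of the tensor products of these pairs of lines. This is the Cartan component.
It is irreducible and nontrivial under $\Pi^\circ$, and it has multiplicity one. By construction it is stable under
the normaliser of $\Pi$ in $\mathrm{GL}(V)$.

Since $M$ is defined over $k$, pullback by Frobenius is a tensor autoequivalence of the category generated by $M$, fixing $M$.
Any two fibre functors over $\Ql$ on this category are isomorphic. So Frobenius acts on the subobjects of $V\otimes V^*$
through an element of that normaliser. Thus $W$ corresponds to a geometrically simple pure subsheaf $L$ of
$M\circledast M^\vee$, defined over $k$ itself, which occurs once and is not geometrically $\delta_0$.
By Lemma~\ref{r:mean},
$$\bigl|\E'\widehat{M\circledast M^\vee}\;\widehat{L^\vee}\bigr|\to1\qquad\mbox{and}\qquad\E'\widehat{L^\vee}\to0.$$
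The functions being averaged are bounded, so \eqref{eq:flat} says that the two averages differ by $o(1)$.
This is a contradiction.
\end{proof}

We draw two geometric consequences, for which we may extend $k$ freely.
Fix a nontrivial additive character $\psi$. For a complex $N$ on $\Ga^u\times T\times A$ and a linear form $\xi$ on $\Ga^u$,
let $N_\xi$ be the pushforward with compact support of $N\otimes\mc L_{\psi(\xi)}$ to $T\times A$.
Up to a shift this is the fibre at $\xi$ of the Fourier--Deligne transform of $N$ in the additive variables.
That transform preserves perversity, purity and simplicity \cite{KL}.
By generic base change, the following hold for $\xi$ in a dense open set.

\begin{itemize}
\item If $N$ is perverse, then $N_\xi$ is perverse with Euler characteristic $r(N_\xi)=r(N)$.
Here we use Deligne's theorem that twisting by a rank one local system which is tame at infinity,
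such as a character sheaf on $T\times A$, preserves Euler characteristics \cite{Illusie}.
\item Suppose that $N$ is also pure and geometrically simple, and that its support is generically finite over its image in $T\times A$,
whose closure we call $Z$. Then the transform is supported exactly on $\Ga^u\times Z$.
So $N_\xi$ is pure, and each of its constituents has support $Z$.
\end{itemize}

\begin{corollary}\label{r:affine}
Keep the hypotheses of Theorem~\ref{r:rank one}.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The group $G$ is affine, so $G=U\times T$ for a torus $T$.
\item Suppose $U\neq0$. For a linear form $h$ on $U$, let $X_h$ be the closure of the image of $X$ under
$h\times\mathrm{id}:G\to\Ga\times T$. Then $r(\IC_{X_h})\leq1$ for general $h$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $M'$ be the non-negligible constituent of $\iota_*M$, and let $N$ be the non-negligible constituent of $M'_\xi$ for a general $\xi$.
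Then $N$ is pure and geometrically simple, $r(N)=1$, and its support $Z$ is the closure of the image of $X$ in $T\times A$.

We use the twist formula of Umezaki, Yang and Zhao \cite{UYZ}. On a smooth projective variety over a finite field,
twisting a complex by a rank one local system multiplies the determinant of Frobenius on its cohomology by the value of the
local system on a zero-cycle. Up to sign, this cycle is the intersection of the characteristic cycle with the zero section.
Apply the formula on $(\bb P^1)^{\dim T}\times A$ to the extension by zero of $N\otimes\mc L_\chi$, twisted by $\mc L_\eta$,
where $\chi$ and $\eta$ are characters of $T(k_n)$ and $A(k_n)$.
The characteristic cycle depends only on wild ramification \cite{SY}, so it does not depend on $\chi$.
Hence there is a fixed $a\in A(k)$ such that, for almost all $(\chi,\eta)$,
$$\widehat N(\chi,\eta)=c(\chi)\eta(a),\qquad|c(\chi)|=1.$$
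The average of $\widehat N(\chi,\eta)\eta(-a)$ over $\eta$ is $\sum_xt_N(x,a)\chi(x)$.
By \eqref{eq:small sets} its mean modulus over $\chi$ is at least $1-o(1)$, so
$\sum_x|t_N(x,a)|^2\geq1-o(1)$. By \eqref{eq:strict} we have $Z\subseteq T\times\{a\}$.
Since $Z-Z$ is dense, $A=0$.

(b) Put $f=h\times\mathrm{id}$. It is generically finite on $X$, so $\IC_{X_h}$ is a constituent of $N=\pH^0(f_!M)$.
For general $h$ and a general scalar $\lambda$, the complex $(f_!M)_\lambda=M_{\lambda h}$ is perverse with Euler characteristic one.
Each $(\pH^i(f_!M))_\lambda$ is perverse too. So $N_\lambda=M_{\lambda h}$, and $r(N)=1$.
\end{proof}

\section{Gauss maps}\label{sec:gauss}

In this section we work over $\bb C$. Let $G=U\times T$, with coordinates $(y,t)$ and Lie algebra
$\mathfrak g=\mathfrak u\oplus\mathfrak t$. A covector $(\eta,s)\in\mathfrak g^*$ is the invariant form $\eta\cdot dy+s\cdot d\log t$.
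For an irreducible closed $X\subseteq G$, the conormal bundle of the smooth locus is a subvariety
$\Lambda\subseteq G\times\mathfrak g^*$ of dimension $\dim G$. The {\em Gauss map} is the projection
$\gamma_X:\Lambda\to\mathfrak g^*$. Its degree counts the zeros of a general invariant form on the smooth locus of $X$,
and these zeros are nondegenerate.

Franecki and Kapranov \cite{FK} express the Euler characteristic of a perverse sheaf on a torus as a sum of such degrees
over its characteristic cycle, which is effective. We need the following consequence.

\begin{theorem}[Franecki--Kapranov]\label{r:FK}
If $Y$ is an irreducible closed subvariety of a complex torus, then $\deg\gamma_Y$ is at most the Euler characteristic of $\IC_Y$.
\end{theorem}

To use this when $U\neq0$, define $X_h\subseteq\Ga\times T$ as in Corollary~\ref{r:affine}. For $c\in\bb C$,
let $Y_{h,c}$ be the part of $X_h$ where $y\neq c$, embedded in the torus $\Gm\times T$ by $(y-c,t)$.

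\begin{lemma}\label{r:additive gauss}
Suppose $U\neq0$ and $X$ is generically finite over its image in $T$. If $\deg\gamma_{Y_{h,c}}\leq1$ for general $(h,c)$,
then $\deg\gamma_X\leq1$.
\end{lemma}

\begin{proof}
Suppose $\deg\gamma_X\geq2$. For general $(h,s)$, the form $dh+s\cdot d\log t$ has two nondegenerate zeros at smooth points of $X$
where $X\to T$ is an immersion. Also $X\to X_h$ is birational, as $h$ separates the points of a general fibre over $T$.
For large $c$, the form $-c\,d\log(h-c)+s\cdot d\log t$ is a small perturbation of this one.
So it has two nondegenerate zeros nearby, and so does every invariant form on $\Gm\times T$ close to it.

Near each zero, $X$ is immersed in $\Gm\times T$ as a branch of $Y_{h,c}$. By nondegeneracy, the Gauss map of this branch
is a local isomorphism there. So for a general nearby form both zeros lie in the dense open set where
$X$ maps isomorphically into the smooth locus of $Y_{h,c}$. Thus $\deg\gamma_{Y_{h,c}}\geq2$.
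\end{proof}

Subvarieties of tori with birational Gauss map admit a Horn uniformisation, by theorems of Kapranov \cite{Kapranov}
and Huh \cite{Huh}. The second paragraph of the next proof is their argument, with additive variables allowed.

\begin{proposition}\label{r:horn}
Suppose that $X$ has positive dimension and finite stabiliser, is generically finite over its image in $T$,
and has $\deg\gamma_X\leq1$. Then there is a two-dimensional subgroup $H$ with $\dim X_H<\dim X$.
\end{proposition}

\begin{proof}
The form $\eta\cdot dy+s\cdot d\log t$ vanishes on $\Lambda$, and so does its differential.
Suppose the image $W$ of $\gamma_X$ has codimension $m>0$. A component of the fibre over a general $w\in W$ is then an
$m$-dimensional subvariety of $X$ whose tangent spaces all equal $(T_wW)^\perp$.
So it is dense in a coset of an $m$-dimensional algebraic subgroup. These cosets sweep out a dense subset of $X$.
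As $X$ is generically finite over its image in $T$, the subgroups are subtori. There are only countably many subtori,
so the cosets of one of them are already dense in $X$, and it stabilises $X$. This is excluded, so $\gamma_X$ is birational.

Its inverse makes $y$ and $t$ rational functions of $(\eta,s)$. Write $t=t_0\prod_iP_i^{b_i}$, where the $P_i$ are
pairwise non-proportional irreducible polynomials and the $b_i$ are nonzero cocharacters of $T$.
The product is not empty, since $t$ is not constant on $X$.
Suppose $\partial P_i\neq0$ for some partial derivative $\partial$ in the variables $s$. We have
$$\partial(\eta\cdot y)+\sum_j\langle s,b_j\rangle\frac{\partial P_j}{P_j}=0.$$
Along $P_i=0$ the sum has at most a simple pole, while the first term is regular or has a pole of order at least two.
So both are regular there, and $P_i$ divides $\langle s,b_i\rangle$.
Thus each $P_i$ either depends only on $\eta$, or is a scalar multiple of $\langle s,b_i\rangle$.

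Let $C\subseteq\mathfrak g^*$ be the conormal space at a general point $x\in X$. No $P_i$ vanishes identically on $C$,
and $\prod P_i^{b_i}$ is constant on $C$. Since $T_xX\cap\mathfrak u=0$, the projection $C\to\mathfrak u^*$ is onto.
So every $P_i|_C$ is irreducible, and those $P_i$ which depend only on $\eta$ stay pairwise non-proportional on $C$.
By unique factorisation, two of the $P_i$ become proportional on $C$. At least one of them involves $s$, so both have degree one and vanish at the origin.

These two linear forms are independent vectors $v,v'\in\mathfrak g$, each lying in $\mathfrak u$ or proportional to a cocharacter.
They therefore span the Lie algebra of a two-dimensional algebraic subgroup $H$. Some nonzero combination of $v$ and $v'$
vanishes on $C$, and so lies in $T_xX$. There are finitely many pairs, so one of them serves for a dense set of $x$.
Generic smoothness gives $\dim X_H<\dim X$.
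\end{proof}

\section{From Sidon variety to projective plane}\label{sec:main}

We can now state and prove the classification.

\begin{maintheorem}\label{r:main}
For each family there are $p_0$ and $\varepsilon>0$ with the following property. Let $(G,X)$ be a member over a field $k$
with $q$ elements and characteristic $p>p_0$, such that $\dim U\leq d=\dim X$. Let $S\subseteq X(k)$ be a Sidon set with
$$|S|\geq(1-\varepsilon)q^d.$$
Then $S$ is contained in a subset of $G(k)$ which is classical over the field with $q^d$ elements,
of the type of Singer, Bose, Hughes, or Spence and Ruzsa.
\end{maintheorem}

\noindent In words: {\em a $d$-dimensional construction over $k$ is always one of the known one-dimensional constructions over $k_d$.}
The hypothesis on $U$ holds for all tori, abelian varieties and semiabelian varieties.

\begin{remark}
The isomorphism $\Gamma_R\to G(k)$ that we produce is one of finite groups. It is built from isogenies that are bijective
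on $k$-points, and need not come from an isomorphism of algebraic groups. This cannot be avoided, since images and preimages of $X$
under such isogenies give the same Sidon set.
\end{remark}

The proof divides into finding one tight subgroup and exploiting it.

\begin{proposition}\label{r:tight exists}
Consider a family whose members have trivial stabiliser. In large characteristic, each member which is a Sidon variety with
$\dim U\leq d$ has a tight subgroup of dimension two.
\end{proposition}

\begin{proof}
We may assume that such members are dense in $B$, as otherwise we shrink them away. Embed the function field of $B$ in $\bb C$,
and let $(G_{\bb C},X_{\bb C})$ be the resulting fibre. After shrinking, $U$ is a vector group in every fibre.
Moreover the dimensions of $U$, of the abelian quotient of $G$, of $X_U$ and of the stabiliser are the same in all fibres.
By Lemma~\ref{r:subgroups} and Corollary~\ref{r:affine}(a), $G_{\bb C}$ is affine, and $X_{\bb C}$ has finite stabiliser and is
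generically finite over its image in the torus. Shrinking again, $\mc G$ is the product of $\Ga^u$ and a torus.

We claim that $\deg\gamma_{X_{\bb C}}\leq1$. We use that, over a dense open subset of the base of a family of varieties,
intersection complexes commute with base change and their Euler characteristics are constant; see \cite[Section~6.1]{BBD} and \cite[Section~3]{KL}.
If $u=0$, then $\IC_{X_{\bb C}}$ has Euler characteristic one by Theorem~\ref{r:rank one}, and Theorem~\ref{r:FK} gives the claim.

If $u>0$, consider the varieties $X_h$, parametrised by pairs $(b,h)\in B\times\bb A^u$. This space has generic characteristic zero.
So over a dense open subset of it the cohomology sheaves of $y_!\IC_{X_h}$ are tame at infinity \cite[4.7.1]{Katz80}.
By the Grothendieck--Ogg--Shafarevich formula, twisting such a sheaf on $\bb A^1$ by a nontrivial $\mc L_{\psi(\lambda y)}$ lowers
its Euler characteristic by its generic rank. So does removing a general point $c$.
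Therefore $r(\IC_{X_h})$ equals the Euler characteristic of $\IC_{Y_{h,c}}$ for general $c$.
This number is constant on a dense open set of triples $(b,h,c)$, and it is at most one by Corollary~\ref{r:affine}(b).
Theorem~\ref{r:FK} and Lemma~\ref{r:additive gauss} give the claim.

Proposition~\ref{r:horn} now provides a two-dimensional $H\subseteq G_{\bb C}$ with $\dim X_H\leq d-1$.
It spreads out over a scheme of finite type dominating $B$. So after shrinking, every geometric fibre has such a subgroup.
It has $e(H)\leq0$, so in a Sidon variety it is tight.
\end{proof}

\begin{proposition}\label{r:lines}
Let $X\subseteq G$ be a Sidon variety with trivial stabiliser, where $q>2$ and $U$ is a vector group of dimension at most $d$.
If there is a tight subgroup of dimension two, then $X(k)$ contains a subset of $G(k)$ which is classical over $k_d$,
of one of the four types in Theorem~\ref{r:main}.
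\end{proposition}

\begin{proof}
{\em Splitting $X$.} By Lemma~\ref{r:subgroups}(a) and parity, a two-dimensional tight subgroup either lies in a given tight subgroup or meets it in a finite set.
The sum of the Galois conjugates of the given subgroup is tight and defined over $k$, so it is $G$.
We can therefore choose conjugates $H_1,\dots,H_d$ for which addition is an isogeny
$$\rho:H_1\times\dots\times H_d\to G.$$
Each $H^i=\sum_{j\neq i}H_j$ is tight, so $X_{H^i}$ is a curve. A component of $\rho^{-1}(X)$ thus projects into a curve
$C_i$ in each $H_i$. Having dimension $d$, it equals $\prod C_i$. So
$$X=C_1+\dots+C_d.$$
Each $C_i-C_i$ is dense in $H_i$, and each $C_i$ has trivial stabiliser. Hence the kernel of $\rho$ permutes the components of
$\rho^{-1}(X)$ simply transitively, and $\prod C_i\to X$ is generically injective.

\smallskip\noindent{\em The Galois action.}
Let $H$ be any tight subgroup of codimension two. The curve $X_H$ is the closure of the sum of the images of the $C_i$.
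The $i$th image is a point if $H_i\subseteq H$, and a curve otherwise. If two images were curves, $X_H$ would have infinite
stabiliser. It would then be a coset, and $X_H-X_H$ would not be dense. So $H$ is one of the $H^i$.

It follows that Frobenius permutes the $H^i$, and therefore also the groups $H_i=(\bigcap_{j\neq i}H^j)^\circ$.
These form a single orbit. So $H_1$ is defined over $K=k_d$, the product of the $H_i$ is the Weil restriction
$\Res_{K/k}H_1$, and $\rho$ is defined over $k$. Frobenius carries $\prod C_i$ to a translate of itself.
By Lang's theorem some translate of $\prod C_i$ is defined over $k$, and so equals $\Res_{K/k}C$ for a curve $C\subseteq H_1$ over $K$.
Its image is a translate of $X$ defined over $k$. Since the stabiliser of $X$ is trivial, the translation is by a $k$-point.

\smallskip\noindent{\em The curve.}
We have $\rho_*\IC_{\prod C_i}=\IC_X$. By the K\"unneth formula and Theorem~\ref{r:rank one}, $r(\IC_C)=1$.
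By Corollary~\ref{r:affine}(a) we may write $H_1=U_1\times T_1$, and $\dim U_1\leq1$ because $\dim U\leq d$.
Suppose the normalisation $Y$ of $C$ has genus $g$ and $m$ geometric punctures. The Grothendieck--Ogg--Shafarevich formula reads
\begin{equation}\label{eq:GOS}
1=2g-2+m+\sigma,
\end{equation}
where $\sigma$ is the total Swan conductor on $Y$ of a general character sheaf. Since $C-C$ is dense, the characters of $T_1$
inject into the units on $Y$ modulo constants. So $m\geq\dim T_1+1$.

If $U_1=0$, this forces $g=0$ and $m=3$. Choose a coordinate $z$ on $\bb P^1_K$ for which $\infty$ is not a puncture,
and let $R=K[\theta]$ be defined by the cubic vanishing at the punctures. Let $J$ be the algebraic group of units of $R$ modulo $\Gm$, so that $J(K)=\Gamma_R$.
The map $z\mapsto z-\theta$ embeds $Y$ in $J$, with $Y(K)=D_R$. It identifies the characters of $J$ with the units on $Y$ modulo constants.
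So $Y\to H_1$ extends uniquely to a homomorphism $J\to H_1$ followed by a translation, both defined over $K$.

If $U_1=\Ga$, the additive coordinate $f$ is nonconstant on $Y$ and so has a pole. In a local parameter $w$, write its polar part as
$\sum_{p\nmid j}f_j(w^{-j})$ with each $f_j$ an additive polynomial. For all but finitely many $\xi$, the Swan conductor of
$\mc L_{\psi(\xi f)}$ there is the largest $j$ with $f_j\neq0$. So \eqref{eq:GOS} forces $g=0$, $m=2$ and $\sigma=1$.
Exactly one puncture is a pole of $f$, so both are rational and $Y=\Gm$. With the pole at infinity, $f$ is an additive polynomial plus a constant,
$T_1$ is split, and the coordinate in $T_1$ is a monomial. Hence the conclusion of the last paragraph holds again, with $Y$ the diagonal in $J=\Ga\times\Gm$.

\smallskip\noindent{\em Rational points.}
The map $J\to H_1$ is onto, since $C-C$ is dense. Composing its Weil restriction with $\rho$ gives an isogeny
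$\alpha:\Res_{K/k}J\to G$ over $k$. It maps $\Res_{K/k}Y$ onto a $k$-rational translate of $X$, and does so generically injectively.
So all but $o(Q^d)$ points of $X(k_n)$ lie in one coset of the image of $\alpha$ on $k_n$-points.
If $\ker\alpha$ had a nonzero $k$-point, this image would have at most $(\frac12+o(1))Q^{2d}$ elements.
Its cosets could then not contain Sidon sets of size $(1-o(1))Q^d$, as they must for good $n$.
So $\alpha$ induces an isomorphism $\Gamma_R\to G(k)$, and a translate of $\alpha(D_R)$ lies in $X(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{r:main}]
By Proposition~\ref{r:LW} we need only consider members which are Sidon varieties. After shrinking, either all stabilisers
have positive dimension, or they form a finite \'etale subgroup scheme of $\mc G$. In the first case there are no such members,
by Lemma~\ref{r:subgroups}(c). In the second, the same lemma allows us to divide the family by this subgroup scheme.
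So we may assume that the stabilisers are trivial, and that $U$ is a vector group in every member.

Propositions \ref{r:tight exists} and \ref{r:lines} give a classical set $D\subseteq X(k)$ with $|D|\geq q^d-2$.
For large $q$ we have $|X(k)|\leq(1+\varepsilon)q^d$. Taking $\varepsilon<\frac18$, we get
$$|S\cap D|\geq(1-2\varepsilon)q^d-2>\tfrac34(q^d+1).$$
By Lemma~\ref{r:stability}, $S\subseteq D$.
\end{proof}

\section{Cyclic groups}\label{sec:cyclic}

When the whole set of rational points is Sidon, no assumption on irreducibility or dimension is needed,
and any fixed proportion of the square root is enough.

\begin{theorem}\label{r:cyclic}
Let $B$ be a scheme of finite type over $\bb Z$, let $\mc G\to B$ be a smooth quasiprojective commutative group scheme with connected fibres of
positive dimension, let $\mc Y\subseteq\mc G$ be a locally closed subscheme, and let $c>0$. There is a $p_0$ with the following property.
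Let $(G,Y)$ be a fibre over a finite field $k$ of characteristic $p>p_0$, such that $G(k)$ is cyclic or has order prime to $p$.
If $Y(k)$ is a Sidon set with
$$|Y(k)|\geq c\,|G(k)|^{1/2},$$
then $Y(k)$ is contained in a classical set. If $G(k)$ is cyclic, this is a set of Singer, of Bose, or of Spence and Ruzsa.
\end{theorem}

\begin{proof}
In large characteristic $U$ is a vector group, so $G(k)$ contains $k^{\dim U}$. Either hypothesis on $G(k)$ gives $\dim U\leq1$.

After shrinking, partition $\mc Y$ into strata smooth over $B$. Then $Y(k)$ is the union of the sets of $k$-points of those geometric components
of the strata which are defined over $k$. Let $Y_0$ be such a component of the largest dimension $d$.
By the Lang--Weil estimate, $|Y(k)|$ lies between two constant multiples of $q^d$.
It also lies between $c|G(k)|^{1/2}$ and $|G(k)|^{1/2}+1$. So $\dim G=2d$ once $q$ is large, and $d\geq1\geq\dim U$.

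After shrinking again, the geometric components of the strata are parametrised by a finite \'etale scheme over $B$,
whose $k$-points are the components defined over $k$. So the closures $X$ of the possible $Y_0$ are members of a family.
Theorem~\ref{r:main} puts $Y_0(k)$ inside a classical set, and Lemma~\ref{r:stability} puts all of $Y(k)$ inside it.
For the last assertion, note that the group $K^*\times K^*$ of Hughes's set is not cyclic.
\end{proof}

\begin{corollary}
In Theorem~\ref{r:cyclic}, suppose that $G(k)$ is cyclic. Then its order is $q^{2d}+q^d+1$, $q^{2d}-1$ or $p(p-1)$, where $\dim G=2d$.
If moreover $Y(k)$ is a perfect difference set, then it is a Singer set, and its projective plane is Desarguesian.
\end{corollary}

\begin{proof}
These are the orders of the three cyclic groups in question. A perfect difference set lies in no larger Sidon set,
so it equals the classical set containing it. Of the classical sets, only Singer's is perfect.
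\end{proof}

\section{The unipotent part}\label{sec:unip}

We used the hypothesis $\dim U\leq d$ to make $X$ generically finite over its image in $G/U$.
Lemma~\ref{r:finite} says nothing when $G=U$, and there the classification really does fail.
The following example comes from Albert's twisted fields, by way of the planar functions of Dembowski and Ostrom \cite{DO}; see also \cite{EM}.

\begin{example}
Let $q$ be odd and $K=k_3$, and consider
$$S=\{(x,x^{q+1}):x\in K\}\subseteq K^2.$$
In a basis of $K$ over $k$ this is the graph of three quadratic forms, so it is the set of rational points of a threefold of bounded
complexity in $\Ga^6$. It is Sidon, because $xy^q+x^qy=0$ with $xy\neq0$ would give $(y/x)^{q-1}=-1$, whereas the left side has
norm $1$ over $k$ and the right side has norm $-1$. The associated projective plane is not Desarguesian, and $S$ is not classical.
\hfill$\diamondsuit$
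\end{example}

This example still comes from a plane, so it is consistent with the conjecture of Eberhard and Manners.
We know of no Sidon variety in the intermediate range $d<\dim U<2d$.
As for the characteristic, Theorem~\ref{r:rank one} and Proposition~\ref{r:lines} do not need it to be large.
For Sidon varieties it enters only through the existence of a tight subgroup. These two observations suggest the following.

\begin{conjecture}
Let $X\subseteq G$ be a Sidon variety of dimension $d$ over any finite field.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Either $\dim U\leq d$ or $G$ is unipotent.
\item If $\dim U\leq d$, then there is a tight subgroup of dimension two.
\end{enumerate}
\end{conjecture}

\end{document}
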